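# A short proof of the classification of primitive matrix spaces of upper rank two over $\mathbb F_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Seguins Pazzis classified the primitive spaces of matrices of upper rank 2 over $\mathbb F_2$. We give a short, self-contained proof. Either the space satisfies Flanders' condition $B(\ker A)\subseteq\operatorname{im}A$, and it is then equivalent to the space of alternating $3\times3$ matrices, or in suitable bases it contains the pencil $\operatorname{diag}(a,b,a+b)$. This pencil forces the size to be $3\times 3$ and reduces the classification to a question about directed graphs on three vertices. The same argument covers all other fields.

## 1. Introduction

Let $\mathbb K$ be a field and $\mathcal V$ a linear subspace of $\mathrm M_{n,p}(\mathbb K)$. Its *upper rank* is the largest rank of its elements. The spaces $P\mathcal VQ$, with $P$ and $Q$ invertible, are *equivalent* to $\mathcal V$; we denote equivalence by $\sim$. The space $\mathcal V$ is *primitive* if:

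- **(P1)** its elements have no common non-zero kernel vector;
- **(P2)** their images span $\mathbb K^n$;
- **(P3)** in no space equivalent to $\mathcal V$ does deleting a column lower the upper rank;
- **(P4)** in no space equivalent to $\mathcal V$ does deleting a row lower the upper rank.

Let $\mathcal A_3$ be the space of alternating $3\times3$ matrices, that is, skew-symmetric matrices with zero diagonal. Over $\mathbb F_2$, let $\mathcal J_3$ be the space of upper triangular $3\times 3$ matrices of trace zero, and put

$$
\mathcal U_3=\left\{\begin{bmatrix}0&a&a+c\\ a&0&b\\ a+b&c&0\end{bmatrix}\right\},\qquad
\mathcal V_3=\left\{\begin{bmatrix}0&a&c+d\\ c&0&b\\ a+b&d&0\end{bmatrix}\right\},
$$

where the letters range over $\mathbb F_2$. Thus $\mathcal V_3$ consists of the matrices with zero diagonal such that

$$m_{12}+m_{23}+m_{31}=m_{21}+m_{32}+m_{13}=0,$$

and $\mathcal U_3\subset\mathcal V_3$. We prove the main theorem of [7].

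**Theorem A** (de Seguins Pazzis). *Let $\mathcal V\subseteq \mathrm M_{n,p}(\mathbb F_2)$ be primitive with upper rank $2$. Then $n=p=3$, and exactly one of the following holds:*

1. *$\mathcal V$ is equivalent to a subspace of $\mathcal J_3$;*
2. *$\mathcal V\sim\mathcal A_3$;*
3. *$\mathcal V\sim\mathcal U_3$;*
4. *$\mathcal V\sim\mathcal V_3$.*

### Previous work

Over fields with at least three elements, $\mathcal A_3$ is the only primitive space of upper rank 2, up to equivalence. This is due to Atkinson and Lloyd [1, 2]; see also Eisenbud and Harris [4]. Over $\mathbb F_2$, the example $\mathcal J_3$ appears in Meshulam [6]. Beasley [3] gave two four-dimensional examples, which were shown in [7] to be equivalent to $\mathcal V_3$.

The only earlier proof of Theorem A that I know of is the original one [7, §2 and §§3.1–3.5]. It has four stages.

- Two lemmas recognise the subspaces of $\mathcal J_3$.
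- A five-step argument gives $n=p=3$. It uses the classification of spaces of upper rank 1, the classification of hyperplanes of $\mathrm M_2(\mathbb F_2)$, and a covering lemma from another paper.
- A double count shows that the remaining spaces have dimension 3 or 4.
- Three separate entry-by-entry normalisations produce $\mathcal A_3$, $\mathcal U_3$ and $\mathcal V_3$.

### What is new

The contribution of this note is the proof. It consists of three short lemmas and uses no result from the literature beyond elementary linear algebra. We split at the outset according to the condition

$$
M(\ker A)\subseteq \operatorname{im}A\quad\text{for all }A,M\in\mathcal V\text{ with }\operatorname{rk}A=2. \tag{F}
$$

This condition goes back to Flanders [5] and is the standard tool over large fields. A form of it is used late in [7] to recognise $\mathcal A_3$. Our main observation is that the *failure* of (F) is just as useful. A single failure places in $\mathcal V$ a copy of

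$$
\mathcal D=\{\operatorname{diag}(a,b,a+b): a,b\in\mathbb F_2\},
$$

the space of diagonal $3\times 3$ matrices of trace zero over $\mathbb F_2$. The size $3\times3$ and all three exceptional cases can then be read off from the cosets of $\mathcal D$.

The argument needs less than primitivity and works over any field. Call $\mathcal V$ *compressible* if it is equivalent to a space whose non-zero entries all lie in two fixed lines, a line being a row or a column. For $\mathcal W\subseteq\mathrm M_3(\mathbb K)$, let $\mathcal W\oplus0$ be the space of $n\times p$ matrices obtained by appending zero rows and columns. We prove the classification in the following form.

**Theorem B.** *Let $\mathbb K$ be any field, and let $\mathcal V\subseteq\mathrm M_{n,p}(\mathbb K)$ have upper rank $2$ and not be compressible. Then $n,p\geq3$ and $\mathcal V\sim\mathcal W\oplus0$, where either*

- *$\mathcal W=\mathcal A_3$, or*
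- *$\mathbb K=\mathbb F_2$, and $\mathcal W=\mathcal U_3$, or $\mathcal W=\mathcal V_3$, or $\mathcal D\subseteq\mathcal W\subseteq\mathcal J_3$.*

We write $e_i$ for the standard basis vectors, $E_{ij}$ for the matrix units, and $m_{ij}$ for the entries of a matrix $M$. We shall use the fact that a vector space is never the union of two proper subspaces $X$ and $Y$: if $u\notin X$ and $v\notin Y$, then one of $u,v,u+v$ lies in neither.

## 2. When (F) holds

**Lemma 1.** *Suppose that $\mathcal V$ has upper rank $2$, is not compressible, and satisfies* (F). *Then $n,p\ge3$ and $\mathcal V\sim\mathcal A_3\oplus0$.*

*Proof.* **Two alternating matrices.** Fix $A\in\mathcal V$ of rank 2. Since $\mathcal V$ is not compressible, the subspaces

$$\{M\in\mathcal V:\operatorname{im}M\subseteq\operatorname{im}A\}\quad\text{and}\quad\{M\in\mathcal V:M(\ker A)=0\}$$

are proper. Choose $B\in\mathcal V$ outside both, and put $L=\operatorname{im}A\cap\operatorname{im}B$. By (F),

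$$0\ne B(\ker A)\subseteq L\subsetneq\operatorname{im}B.$$

Hence $\operatorname{rk}B=2$ and $\dim L=1$. It follows that $\ker A\cap\ker B$ has codimension 1 in $\ker A$, and so also in $\ker B$. Applying (F) to $B$ gives $A(\ker B)\subseteq L$.

Choose a basis $x_1,\dots,x_p$ of $\mathbb K^p$ with $x_2\in\ker B$, $x_3\in\ker A$ and $x_4,\dots,x_p\in\ker A\cap\ker B$. The vectors $Ax_2$ and $Bx_3$ both span $L$, so after scaling $x_3$ they are the same vector $y_1$. Put $y_2=-Ax_1$ and $y_3=-Bx_1$. The planes $\operatorname{im}A=\langle y_1,y_2\rangle$ and $\operatorname{im}B=\langle y_1,y_3\rangle$ are distinct, so $y_1,y_2,y_3$ extend to a basis of $\mathbb K^n$. In these bases,

$$A=E_{12}-E_{21},\qquad B=E_{13}-E_{31}.$$

**The third one.** Let $M\in\mathcal V$. Condition (F) for $A$ and for $B$ says that $m_{ij}=0$ when $i,j\notin\{1,2\}$, and when $i,j\notin\{1,3\}$. So, outside the first row and column, only $m_{23}$ and $m_{32}$ can be non-zero. The rank 2 matrix $A+B$ has $e_2-e_3$ in its left and right kernels, so (F) also gives

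$$0=(e_2-e_3)^TM(e_2-e_3)=-m_{23}-m_{32}.$$

As $\mathcal V$ is not compressible, $m_{23}$ does not vanish identically on $\mathcal V$. Therefore the matrices of $\mathcal V$ with $m_{23}=1$ span $\mathcal V$.

Take such a matrix $M$, and subtract multiples of $A$ and $B$ to make $m_{12}=m_{13}=0$. Rows 2 and 3 of $M$ are independent even when restricted to columns 2 and 3. Every other row is a combination of these two and vanishes in those columns, so it is zero. Thus

$$M=E_{23}-E_{32}+\alpha E_{21}+\beta E_{31}$$

for some scalars $\alpha,\beta$. Now $\operatorname{im}M=\langle e_2,e_3\rangle$ and $x=e_1+\beta e_2-\alpha e_3\in\ker M$. By (F), the vectors $Ax=\beta e_1-e_2$ and $Bx=-\alpha e_1-e_3$ lie in $\operatorname{im}M$, so $\alpha=\beta=0$. Hence $\mathcal V=\langle A,B,E_{23}-E_{32}\rangle=\mathcal A_3\oplus0$. ∎

## 3. When (F) fails

**Lemma 2.** *Suppose that $\mathcal V$ has upper rank $2$ and does not satisfy* (F). *Then $\mathbb K=\mathbb F_2$, $n,p\geq 3$, and $\mathcal V\sim\mathcal W\oplus0$ with $\mathcal D\subseteq\mathcal W\subseteq\mathrm M_3(\mathbb F_2)$.*

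*Proof.* **The diagonal pencil.** Choose $A,B\in\mathcal V$ and $x\in\ker A$ such that $\operatorname{rk}A=2$ and $w=Bx\notin\operatorname{im}A$. Let $\pi$ be a projection of $\mathbb K^n$ with kernel $\langle w\rangle$ that is the identity on $\operatorname{im}A$. Put

$$R_1=\pi B,\qquad R_2=\pi(A-B),\qquad R_3=B-\pi B,$$

so that $A=R_1+R_2$ and $B=R_1+R_3$. The images of $B$ and $A-B$ contain $w$ and have dimension at most 2, so $R_1$ and $R_2$ have rank at most 1. The image of $R_3$ is $\langle w\rangle$. We may therefore write $R_i=u_iv_i^T$ for $i=1,2,3$.

The sum $S=R_1+R_2+R_3=A+R_3$ satisfies $Sx=w$ and $\pi S=A$, so it has rank 3. Hence $u_1,u_2,u_3$ are independent, and so are $v_1,v_2,v_3$. In suitable bases we then have $R_i=E_{ii}$, that is,

$$A=E_{11}+E_{22},\qquad B=E_{11}+E_{33}.$$

The matrix $A+\lambda B$ has rank 3 unless $\lambda\in\{0,-1\}$. Thus $\mathbb K=\mathbb F_2$ and $\langle A,B\rangle=\mathcal D\oplus0$.

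**The size.** Let $M\in\mathcal V$, and let $i,j\ge3$ with $(i,j)\ne(3,3)$. For $a,b\in\mathbb F_2$, consider the minor on rows $1,2,i$ and columns $1,2,j$ of

$$M+aE_{11}+bE_{22}+(a+b)E_{33}\in\mathcal V.$$

This minor is zero. It does not involve the $(3,3)$ entry, so it has the form $m_{ij}\,ab+\alpha a+\beta b+\gamma$, with $\alpha,\beta,\gamma$ independent of $a,b$. Summing over the four pairs $(a,b)$ gives $m_{ij}=0$.

Since $\mathcal D$ is invariant under permutations of the indices $1,2,3$, the index 1 or 2 can play the role of 3. Hence every entry of $M$ outside the upper left $3\times3$ block is zero. ∎

## 4. Spaces of singular matrices containing $\mathcal D$

Identify a matrix $M\in\mathrm M_3(\mathbb F_2)$ having zero diagonal with the directed graph on $\{1,2,3\}$ that has an arc $i\to j$ when $m_{ij}=1$. A graph is *acyclic* if it has no directed cycle, of length 2 or 3. Let $\Omega$ be the complete graph, whose six off-diagonal entries are all 1. Renumbering the vertices is an equivalence that preserves $\mathcal D$ and $\Omega$.

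**Lemma 3.** *Let $\mathcal W\subseteq\mathrm M_3(\mathbb F_2)$ be a space of singular matrices containing $\mathcal D$. Then $\mathcal W\subseteq\mathcal J_3$ after renumbering, or $\mathcal W\sim\mathcal U_3$, or $\mathcal W\sim\mathcal V_3$.*

*Proof.* For any $M\in\mathrm M_3(\mathbb F_2)$,

$$\det M=m_{11}m_{22}m_{33}+m_{11}q_1+m_{22}q_2+m_{33}q_3+z,$$

where

$$q_1=m_{23}m_{32},\quad q_2=m_{13}m_{31},\quad q_3=m_{12}m_{21},\quad z=m_{12}m_{23}m_{31}+m_{21}m_{32}m_{13}.$$

If $M$ has trace 1, the four matrices of $M+\mathcal D$ have diagonals $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$, and their determinants add up to 1. So every element of $\mathcal W$ has trace 0. Consequently $\mathcal W=\mathcal D+\mathcal N$, where $\mathcal N$ is the space of elements of $\mathcal W$ with zero diagonal.

For $M\in\mathcal N$, the vanishing of the determinant on $M+\mathcal D$ says that $z=0$ and $q_1=q_2=q_3$. If the $q_i$ equal 1, then $M=\Omega$. If they equal 0, then $M$ has no 2-cycle. It then contains at most one of the two 3-cycles, and $z=0$ shows that it contains neither. Thus:

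$$\textit{every element of }\mathcal N\textit{ other than }\Omega\textit{ is acyclic.}$$

**Case 1: $\Omega\notin\mathcal N$.** Let $G$ be the union of the graphs in $\mathcal N$. Any two arcs of $G$ occur together in some element of $\mathcal N$, because $\mathcal N$ is not the union of two proper subspaces. So $G$ has no 2-cycle.

If $G$ is acyclic, renumber the vertices so that every arc $i\to j$ has $i<j$. Then $\mathcal W\subseteq\mathcal J_3$.

Otherwise $G$ is a 3-cycle, say $1\to2\to3\to1$. Any two of its arcs occur together in an element of $\mathcal N$, which cannot contain the third. So $\mathcal N$ contains the four subgraphs of $G$ with an even number of arcs. These form a hyperplane in the space of all subgraphs of $G$, and this hyperplane equals $\mathcal N$ because $G\notin\mathcal N$. Thus

$$\mathcal W=\left\{\begin{bmatrix}a&s&0\\0&b&t\\s+t&0&a+b\end{bmatrix}: a,b,s,t\in\mathbb F_2\right\}.$$

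Moving the last column to the front turns this space into $\mathcal V_3$.

**Case 2: $\Omega\in\mathcal N$.** If $M\in\mathcal N\setminus\{0,\Omega\}$, then both $M$ and its complement $M+\Omega$ are acyclic. So $M$ is an acyclic *tournament*: it has exactly one arc between any two vertices. The sum of two tournaments is a symmetric matrix, hence not a tournament. So any two elements of $\mathcal N\setminus\{0,\Omega\}$ have sum $0$ or $\Omega$. After renumbering, therefore,

$$\mathcal N=\{0,\Omega\}\qquad\text{or}\qquad\mathcal N=\{0,\Omega,T,T+\Omega\},\quad\text{where } T=E_{12}+E_{13}+E_{23}.$$

Now use the following identity, whose two outer factors on the left are invertible:

$$
\begin{bmatrix}1&0&0\\0&1&1\\0&0&1\end{bmatrix}
\begin{bmatrix}a&s&s\\t&b&s\\t&t&a+b\end{bmatrix}
\begin{bmatrix}0&1&1\\1&0&1\\1&0&0\end{bmatrix}
=
\begin{bmatrix}0&a&a+s\\a+s+t&0&b+t\\a+b+t&t&0\end{bmatrix}.
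\tag{1}
$$

With $s=t$, the middle factor ranges over $\mathcal D+\langle\Omega\rangle$ and the right side ranges over $\mathcal U_3$. With $s,t$ arbitrary, the middle factor ranges over $\mathcal D+\langle\Omega,T\rangle$ and the right side ranges over $\mathcal V_3$. Hence $\mathcal W\sim\mathcal U_3$ or $\mathcal W\sim\mathcal V_3$. ∎

## 5. Proofs of the theorems

*Proof of Theorem B.* If (F) holds, apply Lemma 1. If it fails, apply Lemmas 2 and 3. ∎

*Proof of Theorem A.* A compressible space of upper rank 2 violates (P3) or (P4), since deleting one of the two lines leaves upper rank at most 1. So Theorem B applies to $\mathcal V$. By (P1) and (P2) there are no appended zero columns or rows. Hence $n=p=3$ and one of the four cases holds.

It remains to show that the cases exclude each other. Put $\mathcal U'=\mathcal D+\langle\Omega\rangle$, which is equivalent to $\mathcal U_3$ by (1).

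In case 1 there is a vector $x\ne0$ with $\dim\mathcal Vx\le1$, because $\mathcal J_3e_1=\langle e_1\rangle$. In the other cases, $\dim\mathcal Vx\geq2$ for every $x\neq0$:

- The space $\mathcal A_3x$ is the plane $x^\perp=\{y:x^Ty=0\}$.
- If $x$ has at least two non-zero coordinates, then $\dim\mathcal Dx=2$. If $x=e_i$, then $\mathcal U'x$ contains the independent vectors $e_i$ and $\Omega e_i$. This settles $\mathcal U_3$.
- The space $\mathcal V_3$ contains $\mathcal U_3$.

Case 4 is separated from cases 2 and 3 by dimension, since $\dim\mathcal V_3=4$ and $\dim\mathcal A_3=\dim\mathcal U_3=3$.

Finally, (F) is invariant under equivalence and separates cases 2 and 3. It holds in $\mathcal A_3$: a non-zero $A\in\mathcal A_3$ has a kernel $\langle x\rangle$ and image $x^\perp=\mathcal A_3x$. It fails in $\mathcal U'$, as $A=\operatorname{diag}(1,1,0)$ and $M=\operatorname{diag}(1,0,1)$ show. ∎

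**Remark 1 (the converse).** Every space $\mathcal W$ listed in Theorem B is primitive of upper rank 2. Its elements are singular: this is standard for $\mathcal A_3$, and for $\mathcal J_3$ and $\mathcal V_3$ it follows from the identity $ab(a+b)=0$ in $\mathbb F_2$. Up to equivalence, $\mathcal W$ contains $\mathcal A_3$ or $\mathcal D$. So it contains three matrices of rank 2 whose kernels, both left and right, are $\langle e_1\rangle$, $\langle e_2\rangle$, $\langle e_3\rangle$. This gives (P1). Any plane misses some $e_i$, so one of the three matrices is injective on that plane, which gives (P3). Transposing gives (P2) and (P4).

**Remark 2 (Beasley's examples).** Up to renumbering, the four-dimensional spaces found in Cases 1 and 2 of Lemma 3 are exactly the two examples of Beasley [3], as displayed in [7, §1]. The column shift in Case 1 and identity (1) give an explicit equivalence between them.

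## References

[1] M. D. Atkinson, *Primitive spaces of matrices of bounded rank II*, J. Austral. Math. Soc. Ser. A **34** (1983), 306–315.

[2] M. D. Atkinson and S. Lloyd, *Primitive spaces of matrices of bounded rank*, J. Austral. Math. Soc. Ser. A **30** (1981), 473–482.

[3] L. B. Beasley, *Spaces of rank-2 matrices over GF(2)*, Electron. J. Linear Algebra **5** (1999), 11–18.

[4] D. Eisenbud and J. Harris, *Vector spaces of matrices of low rank*, Adv. Math. **70** (1988), 135–155.

[5] H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. **37** (1962), 10–16.

[6] R. Meshulam, *On the maximal rank in a subspace of matrices*, Quart. J. Math. Oxford (2) **36** (1985), 225–229.

[7] C. de Seguins Pazzis, *Primitive spaces of matrices with upper rank two over the field with two elements*, arXiv:1405.1575 (2014).
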